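\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\ZZ}{Zer}
\DeclareMathOperator{\dc}{dc}

\begin{document}

\title[Complexity of symmetric polynomials and Betti numbers]
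{Lower bounds for all symmetric polynomials, and equivariant Betti numbers beyond bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-algebraic subsets of $\R^k$ defined by symmetric polynomials of bounded degree obey Timofte's degree principle. Their equivariant cohomology vanishes in high dimensions, and their equivariant Betti numbers are polynomially bounded. We prove that in all these statements bounded degree can be replaced by \emph{linear arithmetic complexity}.

This follows from lower bounds that hold for every symmetric polynomial. Write $f=F(e_1,\ldots,e_k)$, and let $r$ be the rank of the Hankel matrix of partial derivatives of $F$. If $r$ exceeds an absolute constant, then every arithmetic circuit for $f$ has size $\Omega(k\log r)$, and every algebraic branching program has size $\Omega(kr)$. Both bounds are optimal in terms of $k$ and $r$. We also prove tight bounds on determinantal complexity, and show that a symmetric polynomial of linear complexity is determined by a bounded number of adaptive evaluations of $\prod_i(T-X_i)$ and its derivatives.

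As an application we answer a question of Basu and Riener. One non-zero equivariant cohomology class in dimension $i$ of a closed set forces depth $\Omega(k\log i)$ for computation trees with symmetric tests, and this is tight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantitative results in real algebraic geometry are usually stated in terms of the degrees of the defining polynomials. For symmetric polynomials a degree bound has unusually strong consequences. Timofte \cite{Timofte} reduced feasibility in degree $d$ to points with at most $d$ distinct coordinates. Basu and Riener \cite{BR1,BR2} showed that in fixed degree the equivariant Betti numbers grow only polynomially with the number of variables.

In this paper we show that these phenomena occur for all symmetric polynomials that can be evaluated with a linear number of multiplications. The degree may be arbitrarily large, and the evaluation procedure need not respect the symmetry. Read in the other direction, our results are lower bounds. They attach to each symmetric polynomial the rank of an explicit matrix, and show that a large rank makes the polynomial hard to compute.

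Throughout, $k\geq 3$, $X=(X_1,\ldots,X_k)$, and $\F$ is an arbitrary field of coefficients. The letter $C$ denotes an absolute constant, which may differ between statements.

{\bf Outline of the paper:} The rest of this section contains motivation and earlier results. The main theorems are stated in \S\ref{sec:main}, and their proofs are outlined in \S\ref{subsec:outline}. We collect background in \S\ref{sec:prelim}, prove three key propositions in \S\ref{sec:config}, and deduce the theorems in \S\ref{sec:proofs}. Open problems are listed in \S\ref{sec:open}.

\subsection{Motivation}

Our first motivation is the relation between topology and computation. For ordinary Betti numbers there is a theorem to this effect: a compact set $S\subset\R^k$ whose Betti numbers sum to $b$ needs computation trees of depth $\Omega(\log b)-O(k)$ \cite{BenOr,Yao}. Basu and Riener \cite[\S 6]{BR1} asked whether equivariant Betti numbers also give lower bounds, for instance for trees that use only symmetric polynomials. The rational equivariant Betti numbers never exceed the ordinary ones, so taking their logarithm gives nothing new. A different mechanism is needed.

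Our second motivation is the complexity of symmetric polynomials itself. Several of the basic superlinear lower bounds in algebraic complexity theory concern symmetric polynomials, and each is proved by a calculation adapted to the polynomial at hand. One would like a bound that applies to all symmetric polynomials, together with a description of those that escape it.

\subsection{Symmetric sets of bounded degree}

\begin{notation}
We write $e_j$, $h_j$ and $p_j$ for the elementary, complete and power sum symmetric polynomials in $X$, and $\partial_i=\partial/\partial X_i$. The set of complex zeros of $G$ is $\ZZ(G)$. For a finite set $\mathcal{P}\subset\R[X]$, a \emph{$\mathcal{P}$-semi-algebraic set} is a subset of $\R^k$ defined by a Boolean combination of sign conditions on $\mathcal{P}$. We denote by $b(S,\F)$ the sum of the Betti numbers of $S$.
\end{notation}

The rational $\Sk$-equivariant cohomology of a symmetric set $S$ is the rational cohomology of $S/\Sk$. We therefore state all results for the orbit space.

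\begin{theorem}[\cite{Timofte,Riener,BR1,BR2}]\label{thm:old}
Let $S\subset\R^k$ be a non-empty set defined by conjunctions and disjunctions of weak inequalities on $s$ symmetric polynomials of degree at most $d$, where $d\geq2$. Then $S$ contains a point with at most $d$ distinct coordinates, $\HH^i(S/\Sk,\F)=0$ for $i\geq d$, and $b(S/\Sk,\F)\leq(skd)^{O(d)}$.
\end{theorem}

Riener and Schabert \cite{RS} extended the degree principle to polynomials in a few linear combinations of the $e_j$. The following polynomials are covered by neither result.

\begin{example}\label{ex:iterate}
Let $f_0=e_1$ and $f_{j+1}=\prod_{i=1}^k(f_j-X_i)$. Then $f_j$ has degree $k^j$ and is computed with at most $jk$ multiplications. Already $f_1=\sum_{l=2}^k(-1)^le_le_1^{k-l}$ involves all the elementary symmetric polynomials.
\end{example}

\subsection{Complexity of symmetric polynomials}

\begin{notation}
For a finite set $\mathcal{P}$ of polynomials, $L(\mathcal{P})$ is the least number of non-scalar multiplications and divisions in an arithmetic circuit over $\C$ that computes all of them. Linear operations are free, so $L$ is a lower bound for circuit size. The \emph{determinantal complexity} $\dc(G)$ is the least $m\geq1$ such that $G$ is the determinant of an $m\times m$ matrix with affine-linear entries. We let $Y$ be a variable different from the $X_i$.
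\end{notation}

If $f$ has a formula or an algebraic branching program of size $m$, then $\dc(f)$ and $\dc(f-Y)$ are $O(m)$ \cite{Valiant}.

Using Strassen's degree bound \cite{Strassen}, Baur and Strassen \cite{BS} found the order of magnitude of $L$ for power sums, elementary symmetric polynomials and the discriminant. Chatterjee, Kumar, She and Volk \cite{CKSV} proved quadratic lower bounds for branching programs computing $p_k$, and for formulas computing elementary symmetric polynomials. Recently Sheshadri \cite{Sh1} proved $\dc(p_k)=\Omega(k^2)$, also for border complexity, by estimating the degree of a conormal variety. See \cite{Sh2} for further development of this method, and Kumar and Volk \cite{KV} for a short proof in the exact case. Conditional hardness results for families of symmetric polynomials appear in \cite{BJ,BCDJ}. We know of no earlier version of these circuit or determinantal bounds for arbitrary symmetric polynomials.

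\section{Main results and outline of proofs}\label{sec:main}

\subsection{Lower bounds for all symmetric polynomials}

\begin{definition}\label{def:rank}
Let $f\in\C[X]$ be symmetric, and write $f=F(e_1,\ldots,e_k)$ with $F\in\C[Z_1,\ldots,Z_k]$. The \emph{Hankel rank} $r(f)$ is the rank over $\C(Z_1,\ldots,Z_k)$ of the matrix
\[
\left(\frac{\partial F}{\partial Z_{i+j-1}}\right)_{1\leq i\leq\lceil k/2\rceil,\ 1\leq j\leq\lfloor k/2\rfloor+1}.
\]
\end{definition}

We always have $r(f)\leq\deg(f)$. If $Z_d$ is the last variable occurring in $F$ and $d\leq k/2$, then $r(f)=d$. Also $r(e_d)=\min(d,k+1-d)$.

\begin{theorem}\label{thm:main}
For every symmetric polynomial $f\in\C[X]$,
\[
r(f)\leq C\cdot2^{9L(f)/k}
\qquad\text{and}\qquad
r(f)\leq C\left\lceil\frac{\dc(f-Y)}{k}\right\rceil .
\]
In particular, if $r(f)$ exceeds an absolute constant, then $L(f)=\Omega(k\log r(f))$, and every formula or algebraic branching program for $f$ has size $\Omega(k\,r(f))$.
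\end{theorem}

For polynomials of degree at most $k/2$, among others, the lower bounds depend only on the zero set.

\begin{theorem}\label{thm:multiples}
Let $2\leq d\leq k/2$ and $f=F(e_1,\ldots,e_d)$, where $Z_d$ occurs in $F$. Let $g\in\C[X]$ be a non-zero polynomial, not necessarily symmetric, that vanishes on $\ZZ(f)$. Then
\[
d\leq C\cdot2^{6L(g)/k}
\qquad\text{and}\qquad
d\leq C\left\lceil\frac{\dc(g)}{k}\right\rceil .
\]
\end{theorem}

The proofs show that both theorems remain true when $L$ and $\dc$ are replaced by the corresponding border complexities.

\begin{corollary}\label{cor:tight}
\begin{enumerate}[A.]
\item If $f$ is as in Theorem \ref{thm:multiples} and $L(F)=O(k\log d)$, then $L(f)=\Theta(k\log d)$. This applies to every Schur polynomial whose largest hook length $d$ satisfies $2\leq d\leq k^{1/3}$.
\item For $C\leq d\leq k/2$, each of $e_d$, $h_d$, $p_d$ has determinantal complexity $\Theta(kd)$, and every non-zero multiple has determinantal complexity $\Omega(kd)$.
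\end{enumerate}
\end{corollary}

\begin{remark}[Tightness]\label{rem:tight}
Two polynomials of degree $n$ can be multiplied with $O(n)$ non-scalar operations. Computing $\prod_i(1+X_iT)$ modulo $T^{d+1}$ along a balanced binary tree therefore gives $L(e_1,\ldots,e_d)=O(k\log d)$ for $d\geq2$. The usual recurrences give branching programs of size $O(kd)$ for $e_d$, $h_d$ and $p_d$. So both lower bounds in Theorem \ref{thm:main} are attained, up to a constant factor, for every large value of the Hankel rank.
\end{remark}

\subsection{The structure of symmetric polynomials of small complexity}

\begin{notation}\label{not:P}
Let $\V_n$ be the space of polynomials in $T$ of degree at most $n$, with $\V_n=0$ for $n<0$. For $x\in\C^k$ put $P_x=\prod_i(T-x_i)$. We regard the polynomial $F$ of Definition \ref{def:rank} as the function on monic polynomials of degree $k$ given by $F(P_x)=f(x)$.

A non-zero $Q\in\V_n$ defines an effective divisor $\mm$ of degree $n$ on $\PP^1$, consisting of the roots of $Q$ and of $\infty$ with multiplicity $n-\deg Q$. For monic $P,P^*$ of degree $k$ we write $P\equiv P^*\pmod\mm$ if $P-P^*\in Q\V_{k-1-n}$.
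\end{notation}

For $\mm=d\cdot\infty$ the congruence classes correspond to the \emph{Vandermonde varieties}, the common level sets of $e_1,\ldots,e_d$. Symmetric polynomials of degree $d$ are constant on them, and this fact underlies Theorem \ref{thm:old}. We show that small Hankel rank forces the same behavior, with a divisor that may vary from point to point.

\begin{definition}
Let $x\in\C^k$ be unknown. A \emph{probe} at $\tau\in\C$ returns the first of the numbers $P_x(\tau),P_x'(\tau),P_x''(\tau),\ldots$ that has not yet been returned. A probe at $\infty$ does the same for $e_1(x),e_2(x),\ldots$. We denote by $q(f)$ the least number of adaptively chosen probes that suffices to determine $f(x)$ for every $x$.
\end{definition}

\begin{theorem}\label{thm:structure}
Let $f\in\C[X]$ be symmetric and $r=r(f)$.
\begin{enumerate}[A.]
\item For every monic $P$ of degree $k$ there is an effective divisor $\mm$ of degree $2r$ such that $F$ is constant on the class of $P$ modulo $\mm$.
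\item $r\leq q(f)\leq8r^2$.
\end{enumerate}
In particular, $q(f)\leq C\cdot2^{18L(f)/k}$.
\end{theorem}

Thus every symmetric polynomial of complexity $O(k)$ is determined by $O(1)$ adaptive probes, as in Example \ref{ex:iterate}.

\subsection{Bounds on equivariant Betti numbers}

\begin{notation}
For a finite set $\mathcal{P}\subset\R[X]$ of symmetric polynomials, $r(\mathcal{P})$ is the largest Hankel rank of a real linear combination of its elements.
\end{notation}

\begin{theorem}\label{thm:betti}
Let $\mathcal{P}\subset\R[X]$ consist of $s\geq1$ symmetric polynomials of degree at most $d$, where $d\geq1$. Put $n=2r(\mathcal{P})+2$. Then
\[
n\leq C\cdot2^{9L(\mathcal{P})/k},
\]
and the following hold for every $\mathcal{P}$-semi-algebraic set $S$.
\begin{enumerate}[A.]
\item Every connected component of $S$ contains a point with at most $n$ distinct coordinates.
\item $\HH^i(S/\Sk,\F)=0$ for $i>n$.
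\item $b(S/\Sk,\F)\leq(skd)^{O(n)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $r(\mathcal{P})\leq d$, this contains Theorem \ref{thm:old}, apart from constant factors in the thresholds and the exponent. If $L(\mathcal{P})=O(k)$, then $n=O(1)$ whatever the degree, and the bound in Part C is polynomial in $s$, $k$ \emph{and} $d$.
\end{remark}

\subsection{An application to computation trees}

We consider finite algebraic computation trees \cite{BenOr} with real constants, the operations $+,-,\times$, and three-way sign tests. A tree has \emph{symmetric tests} if every polynomial whose sign is tested is symmetric. Intermediate results are unrestricted. The \emph{cost} of a tree is the largest number of non-scalar multiplications on a path, so it is at most the depth.

\begin{theorem}\label{thm:trees}
Let $S\subset\R^k$ be a closed set accepted by a tree with symmetric tests and cost $L$. If $\HH^i(S/\Sk,\F)\neq0$, then $i\leq C\cdot2^{9L/k}$. Hence $L=\Omega(k\log i)$ once $i$ exceeds an absolute constant.
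\end{theorem}

\begin{remark}[Tightness]
Let $2\leq i<k$, and let $x\in\R^k$ have distinct coordinates. Let $S$ be the preimage under $(e_1,\ldots,e_{i+1})$ of a small sphere centered at the image of $x$. Small real perturbations of $P_x$ have real roots, so the map from $S/\Sk$ to the sphere has a continuous section. Thus $\HH^i(S/\Sk,\F)\neq0$. By Remark \ref{rem:tight}, $S$ is decided at cost $O(k\log i)$.
\end{remark}

\begin{example}
Theorem \ref{thm:trees} gives bounds that no method valid for unrestricted trees can give. Let $i=\lfloor\sqrt k\rfloor$, and let $\Sigma\subset\R^{i+1}$ be the sphere of radius $1/4$ about $(1,2,\ldots,i+1)$. Let $S$ be the union of the images of $\{0\}^{k-i-1}\times\Sigma$ under $\Sk$. Then $S/\Sk\cong\Sigma$, so a tree with symmetric tests needs depth $\Omega(k\log k)$. However, $\log b(S,\F)=O(\sqrt k\log k)$. Indeed, an unrestricted tree decides $S$ in depth $O(k)$, by finding the non-zero coordinates and sorting them if there are exactly $i+1$.
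\end{example}

\subsection{Outline of the proofs of the main theorems}\label{subsec:outline}

We view $(x,\nabla f(x))$ as a configuration of $k$ points $(x_i,\partial_if(x))$ in the plane. Suppose that these points lie on no curve of small degree. Then a single $\Sk$-orbit of such configurations already has a very large Hilbert function, so the conormal variety of the graph of $f$ has large degree. A small circuit or determinant rules this out (Proposition \ref{prop:curve}). We then use the symmetry of the Hessian to slide points along the curve, and conclude that the curve is the graph of a rational function (Proposition \ref{prop:graph}). Its degree controls the Hankel rank.

Over the reals, it follows that the critical points of a suitable invariant Morse function have few distinct coordinates. This yields the topological results (Proposition \ref{prop:skeleton}).

Several ingredients come from earlier work. The upper bounds on degrees follow \cite{Strassen,BS} for circuits. For determinants they follow the kernel-vector count and the specialization argument of \cite{Sh1}. The Morse theory on the orbit space follows \cite{BR1}. The bound $q(f)\leq8r^2$ adapts the standard comparison of certificate and decision tree complexity \cite{BdW}.

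\section{Background and preliminaries}\label{sec:prelim}

\subsection{Degrees and Hilbert functions}\label{subsec:degree}

The degree of an affine algebraic set of pure dimension is the sum of the degrees of its components. It does not increase under hyperplane sections or linear projections. We use the following results.

\begin{enumerate}[(D1)]
\item (Chardin \cite{Chardin}.) If $\Lambda\subset\C^N$ has pure dimension $n$, then the polynomials of degree at most $t$ restrict to a space of functions on $\Lambda$ of dimension at most $\deg(\Lambda)\binom{t+n}{n}$.
\item (Strassen \cite{Strassen}, Baur and Strassen \cite{BS}; see \cite[Chapters 7, 8]{BCS}.) The graph of a polynomial map with components $\mathcal{P}$ has degree at most $2^{L(\mathcal{P})}$. A polynomial $G$ and all its first partial derivatives can be computed with $3L(G)$ non-scalar operations.
\item (Multihomogeneous B\'ezout bound \cite[\S 8.4]{SW}.) Consider a square polynomial system whose unknowns form blocks of sizes $n_1,\ldots,n_l$. Suppose that the $i$-th equation has degree at most $d_{ij}$ in the $j$-th block. Then the number of isolated solutions is at most the coefficient of $t_1^{n_1}\cdots t_l^{n_l}$ in $\prod_i\sum_jd_{ij}t_j$.
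\end{enumerate}

\subsection{Limits of conormal vectors}

A vector is \emph{conormal} to a hypersurface at a smooth point if it annihilates the tangent space. Hypersurfaces always carry their reduced structure. The next lemma is a form of the known specialization property of conormal varieties (cf.\ \cite{Sh1}).

\begin{lemma}\label{lem:limit}
Let $G_\nu$ be squarefree polynomials converging locally uniformly to a polynomial $G\neq0$. Let $\eta$ be conormal to $\ZZ(G)$ at a smooth point $\zeta$. Then for large $\nu$ there are $\zeta_\nu\in\ZZ(G_\nu)$ and $\mu_\nu\in\C$ with $\zeta_\nu\to\zeta$ and $\mu_\nu\nabla G_\nu(\zeta_\nu)\to\eta$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $(s,t)$ centered at $\zeta$ in which $\ZZ(G)=\{t=0\}$, and work in a small polydisc. By Hurwitz's theorem, for large $\nu$ the function $G_\nu(s,\cdot)$ has a fixed positive number of zeros $t_j(s)$, and they tend to $0$ uniformly as $\nu\to\infty$. Outside a proper analytic subset these zeros are simple and locally holomorphic in $s$. There the continuous function $\varphi_\nu=\sum_j|t_j|^2$ satisfies $\Delta\varphi_\nu=4\sum_j\|\nabla t_j\|^2$.

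Proper analytic subsets are removable for continuous subharmonic functions, so $\Delta\varphi_\nu$ is a positive measure. It tends weakly to $0$, because $\varphi_\nu\to0$ uniformly. Hence the infimum of $\sum_j\|\nabla t_j\|^2$ over any ball about $s=0$ tends to $0$. We obtain points $\zeta_\nu\to\zeta$ of $\ZZ(G_\nu)$ with $\nabla G_\nu(\zeta_\nu)\neq0$ whose tangent spaces converge to that of $\ZZ(G)$ at $\zeta$.
\end{proof}

\subsection{Hankel rank and rational interpolation}\label{subsec:hankel}

Let $f$ and $F$ be as in Notation \ref{not:P}. The differential of $F$ at a monic polynomial $P$ is a linear form $\lambda_P$ on $\V_{k-1}$, with $\lambda_P(T^{k-j})=(-1)^j\partial F/\partial Z_j$. Up to signs of rows and columns, the matrix in Definition \ref{def:rank} represents the pairing $(A,B)\mapsto\lambda_P(AB)$ on $\V_{\lceil k/2\rceil-1}\times\V_{\lfloor k/2\rfloor}$.

By Sylvester's theorem on binary forms \cite[\S 1.3]{IK}, the rank of this matrix at $P$ is the least $n$ for which some non-zero $Q\in\V_n$ satisfies
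\begin{equation}\label{eqn:apolar}
\lambda_P(Q\V_{k-1-n})=0 .
\end{equation}
For this least $n$, the polynomial $Q$ is unique up to a scalar if $2n\leq k$.

\begin{lemma}\label{lem:interpolation}
Let $0\leq n<k$, and consider the following equations for $(Q,A)\in\V_n\times\V_{n-1}$:
\begin{equation}\label{eqn:interpolation}
Q(x_i)\,\partial_if(x)=A(x_i),\qquad1\leq i\leq k .
\end{equation}
Then $r(f)\leq n$ if and only if there is a solution with $Q\neq0$ for generic $x$. In that case there is a solution $(Q,A)\neq(0,0)$ for every $x$, which can be taken real if $f$ and $x$ are real.
\end{lemma}

\begin{proof}
Let $x$ have distinct coordinates, and put $P=P_x$. The chain rule gives $\partial_if(x)=-\lambda_P(P/(T-x_i))$. By Lagrange interpolation,
\[
\lambda_P(B)=-\sum_i\frac{\partial_if(x)\,B(x_i)}{P'(x_i)}\qquad\text{for }B\in\V_{k-1}.
\]
Identify polynomials with their vectors of values at the $x_i$. For the non-degenerate form $\sum_iv_iw_i/P'(x_i)$ on $\C^k$, the orthogonal complement of $\V_{k-1-n}$ is $\V_{n-1}$. So \eqref{eqn:apolar} holds if and only if \eqref{eqn:interpolation} holds for some $A$. This proves the first assertion. The second follows because the existence of a non-zero solution of a homogeneous linear system is a closed condition.
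\end{proof}

\subsection{Topological tools}

\begin{enumerate}[(T1)]
\item (Equivariant Morse theory \cite[\S 4]{Wasserman}.) Let a finite group $\Gamma$ act on a manifold. Let $\psi$ be an invariant smooth proper function, bounded below, with non-degenerate critical points. On passing a critical value, the sublevel set changes, up to equivariant homotopy equivalence, by attaching $\Gamma\times_{\Gamma_x}D_x$ along its boundary for each critical orbit $\Gamma x$ at that level. Here $D_x$ is the unit disc in the negative eigenspace of the Hessian at $x$.
\item (Tautness \cite{Spanier}.) The Alexander--Spanier cohomology of any subset of a metric space is the direct limit of that of its open neighborhoods. For semi-algebraic sets and their open subsets it agrees with singular cohomology.
\item (Gabrielov and Vorobjov \cite{GV}.) If $S\subset\R^p$ is defined by any Boolean combination of sign conditions on $s$ polynomials of degree at most $d$, then $b(S,\F)\leq(O(s^2d))^p$.
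\end{enumerate}

\section{Gradients of symmetric functions}\label{sec:config}

\begin{notation}
We view $z=(x,\xi)\in\C^k\times\C^k$ as a configuration of $k$ points $z_i=(x_i,\xi_i)$ in the plane with coordinates $(T,U)$. Let $\E_{a,b}$ be the space of polynomials of degree less than $a$ in $T$ and less than $b$ in $U$. It has dimension $ab$. We call $z$ \emph{$(a,b)$-general} if $ab\leq k$ and no non-zero element of $\E_{a,b}$ vanishes at $z_i$ for $ab$ different indices $i$.
\end{notation}

\subsection{Small complexity forces a curve of small degree}

\begin{lemma}\label{lem:orbit}
Let $a=ub$ for a positive integer $u$. Let $z=(x,\xi)$ be $(a,b)$-general, with all $\xi_i\neq0$. Put
\[
\mathcal{O}=\{(\sigma x,w)\mid\sigma\in\Sk,\ w_i^u=(\sigma\xi)_i\text{ for all }i\}\subset\C^{2k}.
\]
The polynomials of degree less than $a$ in each variable restrict to a space of functions on $\mathcal{O}$ of dimension at least $(a^2/\ee^2)^k$.
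\end{lemma}

\begin{proof}
Put $N=ab$, and let $\varepsilon_i\in\E_{a,b}^*$ be evaluation at $z_i$. Any $N$ of the $\varepsilon_i$ are linearly independent. Regard $\E_{a,b}^{\otimes k}$ as a space of polynomials on $(\C^2)^k$. Its restriction to the orbit $\Sk z$ has the same dimension as the span of the tensors $\varepsilon_{\sigma(1)}\otimes\cdots\otimes\varepsilon_{\sigma(k)}$.

Write $k=lN+\rho$ with $0\leq\rho<N$. Divide the indices into $l$ blocks of size $N$ and one block of size $\rho$. The tensors given by the permutations that preserve each block are linearly independent. Since $j!\geq N^j\ee^{-N}$ for all $j$, their number is
\[
(N!)^l\rho!\geq N^k\ee^{-(l+1)N}\geq(N/\ee^2)^k .
\]

Pull these functions back to $\mathcal{O}$ by $\xi_i=w_i^u$, and multiply them by the $u^k$ monomials $w^\gamma$ with $0\leq\gamma_i<u$. These monomials vanish nowhere on $\mathcal{O}$. They belong to distinct characters of the group that multiplies the $w_i$ by $u$-th roots of unity. So the products span a space of dimension at least $u^k(ab/\ee^2)^k=(a^2/\ee^2)^k$. They have degree less than $a$ in each variable.
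\end{proof}

\begin{proposition}\label{prop:curve}
Let $G\in\C[X,Y]$ be non-zero, and let $z=(x,\xi)$ have all $\xi_i\neq0$. Suppose that for every $\sigma\in\Sk$ there are $y,\eta\in\C$ such that $(\sigma x,y)$ is a smooth point of $\ZZ(G)$ with conormal vector $(\sigma\xi,\eta)$. Then $z$ is not $(a,b)$-general in either of the following cases, where limits are locally uniform.
\begin{enumerate}[A.]
\item $G$ is a limit of polynomials $G_\nu$ with $L(G_\nu)\leq L$, and $a=b=\lfloor1000\cdot8^{L/k}\rfloor+1$.
\item $G$ is a limit of polynomials $G_\nu$ with $\dc(G_\nu)\leq m$, and $b=10^5$, $a=b\lceil m/k\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=a/b$, and suppose that $z$ is $(a,b)$-general. We may assume that the $G_\nu$ are squarefree. In Case A, subtract small generic constants. In Case B, perturb the matrices, since a generic $m\times m$ affine-linear matrix has squarefree determinant. Define
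\[
\Lambda_\nu^\circ=\{(x',y,w)\mid G_\nu(x',y)=0,\ \exists\mu\ \forall i:\ w_i^u=\mu\,\partial_iG_\nu(x',y)\neq0\}.
\]
This set is a finite cover of the product of $\C^*$ with an open subset of $\ZZ(G_\nu)$. So its closure $\Lambda_\nu\subset\C^{2k+1}$ has pure dimension $k+1$.

By Lemma \ref{lem:limit}, every point of the finite set $\mathcal{O}$ is a limit of projections of points of $\Lambda_\nu^\circ$. Matrix rank is lower semicontinuous. Hence for large $\nu$ the polynomials in Lemma \ref{lem:orbit} span a space of dimension at least $(a^2/\ee^2)^k$ on $\Lambda_\nu$. Fix such a $\nu$. These polynomials have total degree at most $2ka$, and since $a\leq k$,
\[
\binom{2ka+k+1}{k+1}\leq(3\ee a)^{k+1}\leq(9\ee^2a)^k .
\]
By (D1) we obtain
\begin{equation}\label{eqn:degree}
\deg\Lambda_\nu\geq\left(\frac{a}{9\ee^4}\right)^k\geq\left(\frac{a}{500}\right)^k .
\end{equation}

\emph{Case A.} Here $u=1$. By (D2), the graph of the map
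\[
(x',y,\mu)\mapsto(G_\nu,\mu\partial_1G_\nu,\ldots,\mu\partial_kG_\nu)
\]
has degree at most $2^{3L+k}$. We obtain $\Lambda_\nu$ from this graph by taking a hyperplane section, projecting some of its components, and passing to the closure. So $\deg\Lambda_\nu\leq2^{3L+k}$. Now \eqref{eqn:degree} gives $a\leq1000\cdot8^{L/k}$, a contradiction.

\emph{Case B.} Write $G_\nu=\det M(X,Y)$ with $M$ of size $m$, and let $M_i=\partial_iM$. At a point of $\Lambda_\nu^\circ$ the gradient of $G_\nu$ is non-zero, so $M$ has corank one. Let $v$ and $\tilde v$ span its right and left kernels. The adjugate of $M$ is a non-zero multiple of $v\tilde v^{\mathsf T}$. By Jacobi's formula, $(\partial_iG_\nu)_i$ is a non-zero multiple of $(\tilde v^{\mathsf T}M_iv)_i$.

Choose $k+1$ generic affine hyperplanes. Their intersection meets $\Lambda_\nu$ in $\deg\Lambda_\nu$ points, all lying in $\Lambda_\nu^\circ$. After multiplying $M$ on the right by a generic constant matrix of determinant one, we can normalize $v_m=1$ at all these points. Consider the system formed by the $k+1$ hyperplanes and the equations
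\[
Mv=0,\qquad(\tilde v^{\mathsf T}M)_j=0\quad(j<m),\qquad w_i^u=\tilde v^{\mathsf T}M_iv\quad(1\leq i\leq k).
\]
It has $2k+2m$ equations. Its unknowns form the blocks $(x',y)$, $w$, $\tilde v$, $v$, of sizes $k+1$, $k$, $m$, $m-1$. The omitted equation $(\tilde v^{\mathsf T}M)_m=0$ follows from the others, because $v_m=1$.

Each of the $\deg\Lambda_\nu$ points lifts to exactly one solution. This solution is isolated, since any nearby solution again projects into $\Lambda_\nu^\circ$. By (D3), $\deg\Lambda_\nu$ is at most the coefficient of $t_1^{k+1}t_2^kt_3^mt_4^{m-1}$ in
\[
(t_1+t_2)^{k+1}(t_1+t_4)^m(t_1+t_3)^{m-1}(ut_2+t_3+t_4)^k .
\]
All coefficients are non-negative. Evaluating at $t_1=t_2=1/u$ and $t_3=t_4=1$, and using $m\leq uk$, gives
\[
\deg\Lambda_\nu\leq u^{2k+1}(2/u)^{k+1}(1+1/u)^{2m}3^k\leq2(6\ee^2u)^k\leq(100u)^k .
\]
With \eqref{eqn:degree} this yields $b\leq50000$, a contradiction.
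\end{proof}

\subsection{The curve is a graph}

\begin{proposition}\label{prop:graph}
Let $f\in\C[X]$ be symmetric, and let $k\geq6ab^2$. If $z(x)=(x,\nabla f(x))$ is not $(a,b)$-general for generic $x$, then $r(f)\leq a$.
\end{proposition}

\begin{proof}
We will repeatedly use B\'ezout's theorem on $\PP^1\times\PP^1$: two coprime elements of $\E_{a,b}$ have fewer than $2ab$ common zeros.

\emph{Step 1: a unique irreducible curve.} Evaluation of $\E_{a,b}$ at the points $z_i(x)$ gives a $k\times ab$ matrix. By hypothesis one of its maximal minors vanishes identically in $x$. By symmetry they all do, so some non-zero element of $\E_{a,b}$ vanishes at all $k$ points.

Let the $x_i$ be distinct. The factors of this element that do not involve $U$ account for fewer than $a$ of the points. There are fewer than $b$ other irreducible factors, so one of them vanishes at no fewer than $(k-a)/b>2ab$ points.

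For each set $I$ of $2ab+1$ indices, consider the $x$ for which an irreducible element of $\E_{a,b}$ vanishes at all $z_i(x)$ with $i\in I$. These sets are constructible, are permuted transitively by $\Sk$, and have dense union. Hence each contains a dense Zariski open set. Two index sets sharing $2ab$ indices give the same curve. It follows that, for generic $x$, an irreducible $E_x\in\E_{a,b}$ vanishes at all $k$ points, and it is unique up to a scalar. It involves $U$, since the $x_i$ are distinct.

If $E_x$ has degree one in $U$ for generic $x$, then $r(f)\leq a$ by Lemma \ref{lem:interpolation}. We assume that this degree is at least two and derive a contradiction.

The map $\Phi(x)=[E_x]\in\PP(\E_{a,b})$ has a constructible graph, so it is rational. Let $B$ be the closure of its image, and put $\delta=\dim B<ab$. On a dense Zariski open set, to which we restrict, the following hold:
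\begin{itemize}
\item $\Phi$ is a submersion into the smooth locus of $B$;
\item the degrees of $E_x$ in $T$ and in $U$ are constant, and the $x_i$ are distinct;
\item each $E_x(x_i,U)$ has $\deg_UE_x$ distinct roots.
\end{itemize}
For the last condition, note that the resultant of $E_x$ and $\partial_UE_x$ is a non-zero polynomial in $T$ of degree less than $2ab$. It is therefore non-zero at some $x_i$. By symmetry it is generically non-zero at every $x_i$.

\emph{Step 2: the fibers of $\Phi$.} Fix a point $x^0$, and put $z^0=z(x^0)$ and $E=E_{x^0}$. Let $\mathcal{C}$ be the smooth irreducible curve $\{E=0,\ \partial_UE\neq0\}$. The function $T$ is a local coordinate everywhere on $\mathcal{C}$.

Let $\Omega$ be the space of functions $\dot E/\partial_UE$ on $\mathcal{C}$, where $\dot E$ runs through the tangent space at $E$ of the affine cone over $B$. The degrees of $\dot E$ in $T$ and $U$ are at most those of $E$. So $\dot E$ is either a scalar multiple of $E$ or coprime to $E$. Hence $\dim\Omega=\delta$, and a non-zero element of $\Omega$ has fewer than $2ab$ zeros.

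Let $x\in\Phi^{-1}([E])$, write $z_i=z_i(x)$, and let $H$ be the Hessian of $f$ at $x$. Differentiating $E_x(x_i,\partial_if(x))=0$ in a direction $v$ gives
\[
(Hv)_i=-\frac{\partial_TE}{\partial_UE}(z_i)\,v_i-\omega_v(z_i).
\]
Here $v\mapsto\omega_v$ is a linear map onto $\Omega$ with kernel $\ker d\Phi_x$. If $w\in\ker d\Phi_x$, then the identity $w^{\mathsf T}Hv=v^{\mathsf T}Hw$ for all $v$ gives
\begin{equation}\label{eqn:abel}
\sum_{i=1}^k\omega(z_i)\,w_i=0\qquad\text{for all }\omega\in\Omega .
\end{equation}
These are $\delta$ independent linear conditions on $w$. Therefore they define the tangent space of the fiber exactly.

\emph{Step 3: sliding a point.} Take the component of the fiber $\Phi^{-1}([E])$ through $x^0$, and let $\mathcal{Z}$ be the Zariski closure in $\mathcal{C}^k$ of its image under $x\mapsto z(x)$. The graph of $\nabla f$ is closed, so it contains $\mathcal{Z}$.

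Since $k\geq4ab+2$, there are disjoint sets $J,K\subset\{3,\ldots,k\}$ of size $\delta$ such that evaluation of $\Omega$ at $(z^0_j)_{j\in J}$ is bijective, and likewise for $K$. By \eqref{eqn:abel}, the projection $\mathcal{Z}\to\mathcal{C}^{k-\delta}$ that forgets the points indexed by $K$ is dominant. Its image is constructible, and hence dense in the Euclidean topology.

Choose $z^*\in\mathcal{C}$ with the same abscissa as $z^0_2$ and a different ordinate. There is then a sequence of configurations in $\mathcal{Z}$ along which
\begin{equation}\label{eqn:sequence}
z_1\to z^*,\qquad z_2\to z_2^0,\qquad z_j\to z_j^0\quad(j\in J).
\end{equation}

Consider the Zariski open subset of $\mathcal{C}^k$ where evaluation of $\Omega$ at $(z_j)_{j\in J}$ is bijective. On it there is a unique regular vector field
\[
\theta=\frac{\partial}{\partial x_1}+\sum_{j\in J}c_j\frac{\partial}{\partial x_j}
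\]
satisfying \eqref{eqn:abel}. It is tangent to $\mathcal{Z}$ on a dense subset, so it preserves the ideal of $\mathcal{Z}$, and its local flow preserves $\mathcal{Z}$. The flow moves only $z_1$ and the $z_j$ with $j\in J$, and the $c_j$ depend only on these points. So the flow is defined for all complex times in a fixed disc, uniformly along the tail of the sequence \eqref{eqn:sequence}.

Apply the flow for time $x_2-x_1$, which tends to $0$. Far along the sequence we obtain a point of the graph of $\nabla f$ with $x_1=x_2$ and $\partial_1f(x)\neq\partial_2f(x)$. This is impossible for a symmetric polynomial.
\end{proof}

\subsection{Cohomology and the faces of the Weyl chamber}

\begin{notation}
Let $\W=\{x\in\R^k\mid x_1\leq\cdots\leq x_k\}$. For a symmetric set $S$ we identify $S/\Sk$ with $S\cap\W$. Let $\W_p$ be the union of the faces of $\W$ of dimension at most $p$. It consists of the points of $\W$ with at most $p$ distinct coordinates.
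\end{notation}

\begin{proposition}\label{prop:skeleton}
Let $\mathcal{P}=\{f_1,\ldots,f_s\}\subset\R[X]$ consist of symmetric polynomials. Put $r=r(\mathcal{P})$, $n=2r+2$ and $\Psi=(f_1,\ldots,f_s,p_2)$. Let $S=\Psi^{-1}(O)$, where $O\subset\R^{s+1}$ is open or semi-algebraic. Then:
\begin{enumerate}[A.]
\item $\HH^i(S\cap\W,\F)=0$ for $i>n$;
\item the restriction $\HH^i(S\cap\W,\F)\to\HH^i(S\cap\W_{n+i},\F)$ is injective for every $i\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Psi:\R^k\to\R^{s+1}$ is proper. Suppose first that $O$ is open and bounded, so that $S\subset[-R,R]^k$ for some $R$. Choose a smooth proper function $\Theta:O\to[0,\infty)$. For a real polynomial $\phi\in\V_{2k+3}$, the function
\[
\psi_\phi(x)=\Theta(\Psi(x))+\sum_i\phi(x_i)
\]
on $S$ is invariant, proper and bounded below.

\emph{Step 1: for $\phi$ close to $\phi_0=T^{r+3}/(r+3)$, every critical point of $\psi_\phi$ has at most $n$ distinct coordinates.} At a critical point $x$ we have
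\[
\phi'(x_i)+\mu x_i+\partial_if(x)=0\qquad\text{for all }i,
\]
for some $\mu\in\R$ and some real linear combination $f$ of $\mathcal{P}$. Take a real pair $(Q,A)\in\V_r\times\V_{r-1}$ from Lemma \ref{lem:interpolation}, and put $B=A+\mu TQ$. Then $(Q,B)\in\V_r\times\V_{r+1}$ is non-zero, and every $x_i$ is a root of $Q\phi'+B$.

For any non-zero pair $(Q,B)$ in this space, $Q\phi_0'+B=QT^{r+2}+B$ is a non-zero polynomial of degree at most $n$. We may normalize the pair to lie on the unit sphere, which is compact. By Hurwitz's theorem, all the polynomials $Q\phi'+B$ have at most $n$ roots in $[-R,R]$ once $\phi$ is close enough to $\phi_0$.

\emph{Step 2: for almost all $\phi$ the critical points are non-degenerate.} Fix a partition of $\{1,\ldots,k\}$ into $\ell$ blocks. Consider the points $x\in S$ that are constant on the blocks, with distinct values $y_1,\ldots,y_\ell$. Under the stabilizer $\Gamma_x$, the space $\R^k$ is the sum of the $\ell$-dimensional fixed space and the spaces $N_j$ of vectors supported on the $j$-th block with sum zero. The non-zero $N_j$ are non-trivial, absolutely irreducible and pairwise non-isomorphic. So the Hessian of $\psi_\phi$ preserves this decomposition and acts on each non-zero $N_j$ by a scalar $\kappa_j$.

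The gradient is constant on the blocks, with values $\gamma_1,\ldots,\gamma_\ell$. Both $\gamma_j-\phi'(y_j)$ and $\kappa_j-\phi''(y_j)$ are independent of $\phi$. By Hermite interpolation, the map $\phi\mapsto(\phi'(y_j),\phi''(y_j))_j$ is onto $\R^{2\ell}$. By parametric transversality, for almost all $\phi$ the origin is a regular value of $y\mapsto\gamma\in\R^\ell$ and of each map $y\mapsto(\gamma,\kappa_j)\in\R^{\ell+1}$. The first property makes the Hessian non-degenerate on the fixed space at critical points. The second gives $\kappa_j\neq0$ there.

\emph{Step 3: the cells.} Choose $\phi$ as in Steps 1 and 2, and apply (T1). At a critical point $x$ with $\ell\leq n$ distinct coordinates, the negative eigenspace is the sum of some of the $N_j$ and of a fixed subspace of dimension $\iota\leq\ell$. Its quotient by $\Gamma_x$ is a cone $\R^\iota\times\R_{\geq0}^c$.

If $c=0$, the orbit space acquires one cell of dimension $\iota\leq n$. If $c>0$, then $\partial D_x/\Gamma_x$ is the intersection of a sphere with a closed convex cone that is not a subspace. It is contractible, as is $D_x/\Gamma_x$, so the homology of the orbit space does not change. Hence $\HH_i(S\cap\W,\F)=0$ for $i>n$.

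The set $S\cap\W_p$ corresponds to the points whose stabilizer has at most $p$ orbits on $\{1,\ldots,k\}$. Equivariant maps and homotopies preserve this condition, so (T1) also describes the pair $(S\cap\W,S\cap\W_p)$. The faces $\R^\iota\times\R_{>0}^{c'}$ of the cone divide $(D_x\setminus\partial D_x)/\Gamma_x$ into open cells. On such a face the stabilizer has $\ell+c'$ orbits. A cell outside the subspace of the pair therefore has dimension at least $c'>p-\ell\geq p-n$. It follows that
\[
\HH_i(S\cap\W,S\cap\W_{n+i},\F)=0 .
\]

\emph{Step 4: general $O$.} Homology commutes with increasing unions of open sets, so both vanishing statements of Step 3 hold for every open $O$. Dualizing gives A and B in this case.

Now let $O$ be semi-algebraic. The restrictions of $\Psi$ to $\W$ and to $\W_p$ are closed maps. Hence the preimages of the open neighborhoods of $O$ are cofinal among the neighborhoods of $S\cap\W$ in $\W$, and among those of $S\cap\W_p$ in $\W_p$. Direct limits preserve vanishing and injectivity, so (T2) completes the proof.
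\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:multiples}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is not constant. By symmetry, all $\partial_if(x)$ are then non-zero for generic $x$. Since $\nabla f(\sigma x)=\sigma\nabla f(x)$, Proposition \ref{prop:curve} applies to $G=f-Y$ and $z=(x,\nabla f(x))$.

Let $(a,b)$ be as in either case of that proposition, with $L=L(f)$ or $m=\dc(f-Y)$. If $k\geq6ab^2$, then $r(f)\leq a$ by Proposition \ref{prop:graph}. Otherwise $r(f)\leq k<6ab^2$. So $r(f)\leq6ab^2$ always, which gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiples}]
Let $(a,b)$ be as in either case of Proposition \ref{prop:curve} for $G=g$. It suffices to prove $d\leq ab$. Suppose that $d>ab$, so that $a\leq d-1$ and $ab\leq k-d$.

Replace $F$ by an irreducible factor involving $Z_d$. Choose $c\in\C^d$ with $F(c)=0$ and $(\partial F/\partial Z_d)(c)\neq0$. Let $V_c\subset\ZZ(f)$ be defined by $e_j=c_j$ for $j\leq d$. We have
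\[
\partial_ie_j=\sum_{l=0}^{j-1}(-X_i)^le_{j-1-l}.
\]
So there is a polynomial $A(T)$ of degree exactly $d-1$ with $\partial_if(x)=A(x_i)$ for all $x\in V_c$.

The variety $V_c$ has dimension $k-d$. Fixing the values of $l\leq k-d$ coordinates leaves a Vandermonde variety in the other $k-l$ coordinates, of dimension $k-l-d$. Hence a non-zero polynomial in at most $k-d$ of the variables vanishes only on a subset of $V_c$ of smaller dimension.

The $ab$ polynomials $T^\alpha A^\beta$, with $\alpha<a$ and $\beta<b$, have distinct degrees. So the determinant of their values at any $ab$ of the variables is a non-zero polynomial. Consequently there is $x\in V_c$ such that $(x,\nabla f(x))$ is $(a,b)$-general and all $\partial_if(x)\neq0$.

These conditions are Zariski open on $\ZZ(f)$. Moving $x$ within $\ZZ(f)$, we may also assume that near every $\sigma x$ the hypersurface $\ZZ(g)$ is smooth and coincides with $\ZZ(f)$. Then $(\sigma\nabla f(x),0)$ is conormal to $\ZZ(G)=\ZZ(g)\times\C$ at $(\sigma x,0)$. This contradicts Proposition \ref{prop:curve}.
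\end{proof}

Proposition \ref{prop:curve} allows limits, so these proofs also establish the border versions of the two theorems.

\begin{proof}[Proof of Corollary \ref{cor:tight}]
The upper bounds come from Remark \ref{rem:tight}. For $d$ above an absolute constant, the lower bounds come from Theorem \ref{thm:multiples}.

For bounded $d\geq2$ in Part A, note that $f$ is a function of $2L(f)+1$ linear forms. The translations preserving $f$ form an $\Sk$-stable subspace. It does not contain the hyperplane $e_1=0$, because $f\notin\C[e_1]$. So it has dimension at most one, and $L(f)\geq(k-2)/2$.

Finally, the dual Jacobi--Trudi formula writes a Schur polynomial with largest hook length $d$ as a determinant of size at most $d$ in $e_1,\ldots,e_d$. The entry $e_d$ occurs once, and its cofactor is a non-zero Schur polynomial up to sign. Gaussian elimination gives $L(F)=O(d^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

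\begin{proof}
\emph{Part A.} We may assume $0<2r<k$, since otherwise $F$ is constant or the classes are single points. By \S\ref{subsec:hankel}, on a dense Zariski open set there is a regular map $P\mapsto Q_P\in\V_r$, with one coefficient normalized to $1$, such that $\lambda_P(Q_PA)=0$ for all $A\in\V_{k-1-r}$. Write $Q=Q_P$, and let $\dot Q_w$ be its derivative in the direction $w\in\V_{k-1}$. Differentiating gives
\begin{equation}\label{eqn:hessian}
d^2F_P(w,QA)+\lambda_P(\dot Q_wA)=0 .
\end{equation}

Let $B\in\V_{k-1-2r}$ and take $A=QB$. The second term of \eqref{eqn:hessian} vanishes, so $Q^2B$ lies in the kernel of $d^2F_P$. Now take $w=Q^2B$ and let $A$ be arbitrary. The first term vanishes, so $\dot Q_w$ satisfies \eqref{eqn:apolar}. By uniqueness and the normalization, $\dot Q_w=0$.

Thus $Q_P$ is constant along the integral curves of the vector field $P\mapsto Q_P^2B$, and these curves are pieces of straight lines. The polynomial $F$ is constant along them, because $\lambda_P(Q_P^2B)=0$. Hence $F$ is constant on $P+Q_P^2\V_{k-1-2r}$ for generic $P$. This condition on $(P,[Q])$ is closed, and $\PP(\V_r)$ is compact. So a suitable $Q$ exists for every $P$.

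\emph{Part B.} A sequence of $n$ probes reveals exactly the class of $P=P_x$ modulo a divisor of degree $n$. If $F$ is constant on this class, then \eqref{eqn:apolar} holds. Hence $r\leq q(f)$.

If $k<4r$, then $k\leq8r^2$ probes at $\infty$ suffice. Suppose that $k\geq4r$, and fix for each $P$ a divisor $\mm(P)$ as in Part A. By Hermite interpolation on $\PP^1$, if $P\equiv P^*$ modulo $\min(\mm(P),\mm(P^*))$, then the class of $P$ modulo $\mm(P)$ meets the class of $P^*$ modulo $\mm(P^*)$. In that case $F(P)=F(P^*)$.

Suppose that the unknown $P$ has been determined modulo $\nn$, starting with $\nn=0$. If $F$ is constant on this class, stop. Otherwise choose $P_1,P_2$ in the class with $F(P_1)\neq F(P_2)$. With at most $4r$ probes, replace $\nn$ by $\max(\nn,\mm(P_1),\mm(P_2))$.

For some $j$ we have $F(P_j)\neq F(P)$, so $\min(\mm(P),\mm(P_j))\not\leq\nn$ before this step. The step therefore increases the degree of $\min(\nn,\mm(P))$. After at most $2r$ steps we have stopped or $\mm(P)\leq\nn$, and in both cases $F(P)$ is determined. The last assertion of the theorem follows from Theorem \ref{thm:main}.
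\end{proof}

\subsection{Proof of Theorem \ref{thm:betti}}

\begin{proof}
Every linear combination $f$ of $\mathcal{P}$ has $L(f)\leq L(\mathcal{P})$. So the bound on $n$ follows from Theorem \ref{thm:main}.

By Proposition \ref{prop:skeleton}B with $i=0$, every connected component of $S\cap\W$ meets $\W_n$. The same holds in every other chamber by symmetry, which proves Part A. Part B is Proposition \ref{prop:skeleton}A.

The two parts of that proposition together give $b(S\cap\W,\F)\leq b(S\cap\W_{2n},\F)$. Filtering $\W_{2n}$ by dimension and using excision, we obtain
\[
b(S\cap\W_{2n},\F)\leq\sum_{\Pi}\bigl(b(S\cap\Pi,\F)+b(S\cap\partial\Pi,\F)\bigr),
\]
where $\Pi$ runs through the closed faces of $\W$ of dimension at most $2n$. There are at most $k^{2n}$ such faces. Within the linear span of $\Pi$, each set on the right is defined by at most $s+k$ polynomials of degree at most $d$. Part C now follows from (T3).
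\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}

\begin{proof}
By the conic structure of semi-algebraic sets at infinity, $S\cap\W$ is homotopy equivalent to the compact set $S'=S\cap\W\cap\{p_2\leq R\}$ for large $R$. For a node $v$ of the tree, let $S_v$ be the set of inputs in $S'$ that reach $v$. It is locally compact.

The polynomials tested along any one path form a family $\mathcal{P}$ of symmetric polynomials with $L(\mathcal{P})\leq L$. By Theorem \ref{thm:main} there is an integer $n\leq C\cdot2^{9L/k}$ with $2r(\mathcal{P})+2\leq n$ for all paths. We claim that, for every node $v$, cohomology with compact supports satisfies
\[
\HH_c^i(S_v,\F)=0\qquad\text{for }i>n+1 .
\]

At a rejecting leaf, $S_v$ is empty. At an accepting leaf, let $K\subset\W\cap\{p_2\leq R\}$ be the compact set defined by the sign conditions of the path, with all strict inequalities made weak. Let $K'\subset K$ be the subset where at least one of these inequalities is an equality. Then $S_v=K\setminus K'$. Proposition \ref{prop:skeleton}A applies to $K$ and $K'$, so $\HH^i_c(S_v,\F)=\HH^i(K,K',\F)$ vanishes for $i>n+1$.

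At a computation node, $S_v$ equals the set of its child. At a test node, $S_v$ is the disjoint union of one closed subset and two open subsets, which belong to its three children. The long exact sequence for compact supports proves the claim by induction from the leaves.

At the root, $S_v=S'$ is compact. Hence $\HH^i(S/\Sk,\F)=0$ for $i>n+1$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

One invariant, the Hankel rank, bounds the complexity of a symmetric polynomial from below and the equivariant topology of the sets it defines from above. Several questions remain.

We have not optimized the constants. It would be interesting to find the best constant in place of $9$ in Theorem \ref{thm:main}, and the best thresholds in Theorem \ref{thm:betti}. We also do not know whether $\dc(f-Y)$ can be replaced by $\dc(f)$ in Theorem \ref{thm:main} outside the range covered by Theorem \ref{thm:multiples}.

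We have treated only the action of $\Sk$ on a single block of $k$ variables. Lemma \ref{lem:orbit} has an evident analogue for configurations in higher dimension. One may ask whether every permutation-invariant polynomial of $k$ points in $\C^m$ with complexity $O(k)$, for fixed $m$, is determined by a bounded number of adaptively chosen sums and products over the points.

Finally, Theorem \ref{thm:betti} suggests an algorithmic problem. Given a linear-size circuit for symmetric polynomials of degree $d$, can the equivariant Betti numbers of the sets they define be computed with a number of arithmetic operations polynomial in $s$, $k$ and $d$?

\end{document}
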